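\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPb}{\overline{\mathcal{P}}}

\begin{document}

\title[Rational and Generic Cohomology]{\bf Rational and Generic Cohomology: A Short Proof of the Uniform Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group, split over $\mathbb{F}_p$, with Borel subgroup $B$. Bendel, Nakano and Pillen found bounds on $s$ and $q$, independent of the root system, beyond which the rational cohomology group $\opH^m(G,M^{(s)})$ agrees with $\opH^m(G(\Fq),M)$. A short proof of their theorem is given here, with the same bounds. It uses no Frobenius kernels, good filtrations or linkage, and rests on one estimate for the carries in a base $p$ addition of weights. The argument shows that the same bounds hold for $B$ and $B(\Fq)$, with coefficients in any rational $B$-module.
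\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simple algebraic group, defined and split over $\mathbb{F}_p$, and let $M$ be a finite dimensional rational $G$-module. Cline, Parshall, Scott and van der Kallen \cite{CPSvdK} proved that the restriction map
$$\res:\opH^m(G,M^{(s)})\longrightarrow \opH^m(G(\Fq),M^{(s)}),\qquad q=p^r,$$
is bijective once $s$ and $r$ are large. The common value is called the generic cohomology of $M$. Their proof compares a Borel subgroup $B$ with $B(\Fq)$. It measures a weight by its coefficients in the simple roots, and the resulting bounds depend on the root system.

Bendel, Nakano and Pillen \cite[Thm.~8.1.1]{BNP2} removed this dependence. Put $\kappa=\max\{1,p-2\}$, and let $b(M)$ be the largest value of $\langle\sigma,\beta^\vee\rangle$ for $\sigma$ a weight of $M$ and $\beta$ a long root. Their theorem says that $\res$ is bijective whenever
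\begin{equation}\label{eq:bounds}
s\geq m/\kappa \qquad\text{and}\qquad r\geq \lfloor m/\kappa\rfloor+\lceil\log_p(b(M)+1)\rceil+1 .
\end{equation}
The proof filters $\operatorname{ind}_{G(\Fq)}^G k$ by means of the Lang map and the Donkin--Koppinen filtration of $k[G]$. The cohomology of the sections is then shown to vanish, using Frobenius kernels, the Strong Linkage Principle, and a lengthy optimization over the weights of $B_r$-cohomology. A survey can be found in \cite[Section 5]{Ben}.

\subsection{}
We show that the bounds (\ref{eq:bounds}) can be obtained directly on $B$. There the question is whether a certain map between two sets of monomials is bijective. The weight of a monomial is a sum $\sum p^i\gamma_i$, and we add this sum to a weight of $M$ one power of $p$ at a time, with carries in the weight lattice. Apart from a few positions occupied by the weight of $M$, each non-zero carry costs $\kappa$ in cohomological degree. For the finite group the positions form a cycle of length $r$. In low degree some carry must therefore vanish, and cutting the cycle at that place produces a monomial for the algebraic group.

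Several ingredients are due to others. The reductions of Section 2 are those of \cite{CPSvdK}, and we reprove them in the form needed. Counting digits in the weights of invariant monomials goes back to Quillen \cite{Q} (see also \cite{H,FP}). The invariant $b$ and the root estimate (\ref{eq:roots}) are taken from \cite[Section 2.2]{BNP2}, where integer carries are also used. The closest precedent for Lemma \ref{L:carry} is \cite[Section 4]{BNP1}. There, for $p>h$ and trivial coefficients, good filtrations yield a chain of non-zero dominant weights, and one inequality for each link is summed. Cyclic shifts of digits appear, for highest weights, in work of Parshall, Scott and Stewart \cite{PSS}. The contribution of this paper is to apply the norm $b$ to lattice-valued carries of single monomials, and to choose the cut separately for each monomial.

Section 2 translates the problem into one about monomials, and Section 3 contains the weight estimates. The theorem is proved in Section 4, first for $B$ and then for $G$ (Theorem \ref{T:G}). Rational stability and the vanishing range for $\opH^\bullet(G(\Fq),k)$ are then read off.

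\subsection{Notation}
General conventions follow \cite{Jan}.
\begin{enumerate}
\item $k$: an algebraically closed field of characteristic $p>0$; $q=p^r$ with $r\geq1$; $\kappa=\max\{1,p-2\}$.
\item $G$: a simple, simply connected group over $k$, defined and split over $\mathbb{F}_p$, with Frobenius map $F$.
\item $T$: a split maximal torus, with weight lattice $X(T)$, roots $\Phi$ and positive roots $\Phi^+$. If $\Phi$ has one root length, every root counts as long.
\item $B=U\rtimes T$: the Borel subgroup for the negative roots, with root subgroups $U_{-\alpha}$, $\alpha\in\Phi^+$. A weight also denotes the corresponding one-dimensional $B$-module.
\item $M^{(s)}$: the twist of a rational module $M$ by $F^s$.
\item $b(\mu)=\max\{\langle\mu,\beta^\vee\rangle : \beta\in\Phi \text{ long}\}$. The long roots span $X(T)\otimes\mathbb{R}$ and are closed under negation. Hence $b$ is a norm, and it takes positive integer values on $X(T)\setminus\{0\}$.
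\item $b(M)$: the maximum of $b(\sigma)$ over the weights $\sigma$ of $M$. It is assumed to be finite.
\end{enumerate}

\section{$B$-cohomology}

\subsection{}
Call a map of non-negatively graded vector spaces an \emph{$m$-isomorphism} if it is bijective in degrees at most $m$ and injective in degree $m+1$.

\begin{lemma}\label{L:ss}
If a morphism of first quadrant cohomological spectral sequences is an $m$-isomorphism on $E_2$, graded by total degree, then it is an $m$-isomorphism on the abutments.
\end{lemma}

\begin{proof}
An $m$-isomorphism of complexes is an $m$-isomorphism on cocycles, and it is bijective on coboundaries in degrees at most $m+1$. So it induces an $m$-isomorphism on cohomology. The property thus passes from page to page, and then from $E_\infty$ to the abutments, whose filtrations are finite in each degree.
\end{proof}

\subsection{Passage to a vector group}
Fix $\lambda\in X(T)$, and let $K$ be a unipotent group with an action of $T$, all defined over $\mathbb{F}_p$. Taking invariants under $T$ or $T(\Fq)$ is exact. Hence restriction from $K\rtimes T$ to its group of $\Fq$-points, with coefficients in $\lambda$, is the map
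$$\res_K:\big(\opH^\bullet(K,k)\otimes\lambda\big)^T\longrightarrow\big(\opH^\bullet(K(\Fq),k)\otimes\lambda\big)^{T(\Fq)}.$$
Let $A=\prod_{\alpha\in\Phi^+}U_{-\alpha}$ be the \emph{direct} product of the root subgroups.

\begin{proposition}[{cf.\ \cite[Section 5]{CPSvdK}}]\label{P:vector}
If $\res_A$ is an $m$-isomorphism, then so is $\res_U$.
\end{proposition}

\begin{proof}
List the root subgroups of $U$ as $Z_1,\dots,Z_N$, in order of non-decreasing height of the corresponding positive roots. By the commutator formula, $Z_{j+1}\cdots Z_N$ is normal in $B$ and $Z_j$ is central in
$$K_j=(U/Z_{j+1}\cdots Z_N)\times Z_{j+1}\times\dots\times Z_N .$$
We have $K_0=A$, $K_N=U$, and $K_{j-1}\cong (K_j/Z_j)\times Z_j$. As a variety, each of these groups is a product of root subgroups, so the same relations hold for $\Fq$-points.

Since $Z_j$ is central, the Lyndon--Hochschild--Serre spectral sequence for $Z_j\unlhd K_j\rtimes T$ with coefficients in $\lambda$ has
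$$E_2=\big(\opH^\bullet(K_j/Z_j,k)\otimes\opH^\bullet(Z_j,k)\otimes\lambda\big)^T=\big(\opH^\bullet(K_{j-1},k)\otimes\lambda\big)^T,$$
by the K\"unneth formula. Restriction maps it to the corresponding spectral sequence for the finite groups. The map on $E_2$ is $\res_{K_{j-1}}$, and the map on abutments is $\res_{K_j}$. Now use Lemma \ref{L:ss} and induction on $j$.
\end{proof}

\subsection{Monomials}\label{SS:monomials}
We recall the cohomology of the additive group \cite[Thm.~4.1]{CPSvdK}:
$$\opH^\bullet(\mathbb{G}_a,k)=\begin{cases}\Lambda(y_0,y_1,\dots)\otimes S(z_1,z_2,\dots)& p\text{ odd},\\ S(y_0,y_1,\dots)&p=2.\end{cases}$$
Here $\deg y_i=1$ and $\deg z_i=2$. When $\mathbb{G}_a=U_{-\alpha}$, both $y_i$ and $z_i$ have weight $p^i\alpha$. The algebra $\opH^\bullet(\Fq,k)$ has the same description with indices running over $\mathbb{Z}/r$, and restriction reduces the indices modulo $r$.

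It is convenient to allow all integers as indices. For $p$ odd, let $\cP$ be the free graded-commutative algebra on symbols $y_{\alpha,i}$ of degree $1$ and $z_{\alpha,i}$ of degree $2$, where $\alpha\in\Phi^+$ and $i\in\mathbb{Z}$. For $p=2$, let $\cP$ be the polynomial algebra on the $y_{\alpha,i}$. We call $i$ the \emph{level} of the generator. Define $\cPb$ in the same way with levels in $\mathbb{Z}/r$, and let $\pi:\cP\to\cPb$ be reduction of levels. Monomials are non-zero and are taken up to sign. A \emph{window} is a set of $r$ consecutive integers. A monomial of $\cPb$ has exactly one \emph{lift} to each window, that is, one monomial above it with all levels in that window.

Let $x\in\cP$ be a monomial. Write $d_i$ for the total degree of its factors of level $i$, and $\gamma_i$ for the sum of the roots labelling those factors, counted with multiplicity. Then
$$\deg x=\sum_i d_i,\qquad\text{and we set}\qquad \wt(x)=\sum_i p^i\gamma_i\in X(T)\otimes\mathbb{Q}.$$

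\begin{definition}
Fix $\sigma\in X(T)$. A monomial $x$ of $\cP$ is \emph{balanced} if $\sigma+\wt(x)=0$. A monomial of $\cPb$ is \emph{balanced} if its lift $x$ to $\{0,\dots,r-1\}$ satisfies $\sigma+\wt(x)\in(q-1)X(T)$.
\end{definition}

Now fix $s\geq0$, and identify $y_{\alpha,i}$ and $z_{\alpha,i}$ with the classes $y_{s+i}$ and $z_{s+i}$ of $U_{-\alpha}$. Then $\opH^\bullet(A,k)$ is the subalgebra $\cP_s\subset\cP$ generated by the $y_{\alpha,i}$ with $i\geq -s$ and the $z_{\alpha,i}$ with $i>-s$. A monomial $x\in\cP_s$ has $T$-weight $p^s\wt(x)$. Likewise $\opH^\bullet(A(\Fq),k)=\cPb$, and restriction is $\pi$. A weight is trivial on $T(\Fq)$ precisely when it lies in $(q-1)X(T)$, and $p$ is prime to $q-1$. So for $\lambda=p^s\sigma$, the map $\res_A$ is
\begin{equation}\label{eq:pi}
\pi:\operatorname{span}\{\text{balanced monomials of }\cP_s\}\longrightarrow\operatorname{span}\{\text{balanced monomials of }\cPb\}.
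\end{equation}

\section{Weight calculations}

\subsection{Carries}
In this section $\sigma$ is a weight and $f\geq0$ is an integer with $b(\sigma)<p^f$. Note that $f=0$ forces $\sigma=0$.

Let $x\in\cP$ be a monomial. For a long root $\beta$ and a root $\alpha\neq\beta$ one has $\langle\alpha,\beta^\vee\rangle\leq1$. So each factor of level $i$ contributes at most its degree to $\langle\gamma_i,\beta^\vee\rangle$, except for $y_{\beta,i}$, which contributes $2$. For $p$ odd that factor occurs at most once. Hence
\begin{equation}\label{eq:roots}
b(\gamma_i)\leq 2d_i\quad\text{for all }p,\qquad\qquad b(\gamma_i)\leq d_i+1\quad\text{for $p$ odd}.
\end{equation}

A \emph{sequence of carries} for $x$ is a sequence $\mu_a,\dots,\mu_c$ in $X(T)\otimes\mathbb{Q}$ such that
\begin{equation}\label{eq:carry}
p\mu_{i+1}=\mu_i+\gamma_i+\delta_{i,0}\,\sigma\qquad(a\leq i<c).
\end{equation}
If the last term lies in $X(T)$, then all terms do. To treat all primes together, put $b'(\mu)=b(\mu)$, with the single exception that $b'(0)=1$ when $p=2$. Thus $b'(\mu)\geq b'(0)$ for every $\mu\in X(T)$.

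\begin{lemma}\label{L:carry}
Let $a\leq0\leq c$, and let $\mu_a,\dots,\mu_c\in X(T)$ be a sequence of carries for $x$ with $\mu_i\neq0$ for $a<i\leq c$.
\begin{itemize}
\item[(a)] $\sum_{a\leq i<0}d_i\geq -a\kappa+b'(\mu_0)-b'(\mu_a)$.
\item[(b)] If $c\geq f$, then $\sum_{a\leq i<c}d_i\geq(c-a-f)\kappa+b'(\mu_c)-b'(\mu_a)$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $a\leq i<c$ with $i<0$ or $i\geq f$. Then $\delta_{i,0}\sigma=0$, so $b(\gamma_i)\geq p\,b(\mu_{i+1})-b(\mu_i)$. We claim that
\begin{equation}\label{eq:step}
d_i\geq\kappa+b'(\mu_{i+1})-b'(\mu_i).
\end{equation}
For $p$ odd, (\ref{eq:roots}) gives $d_i\geq\big[(p-1)b(\mu_{i+1})-1\big]+b(\mu_{i+1})-b(\mu_i)$. The bracket is at least $p-2$ because $\mu_{i+1}\neq0$. For $p=2$, it gives $d_i\geq b(\mu_{i+1})-\tfrac12b(\mu_i)>b'(\mu_{i+1})-b'(\mu_i)$, and the outer terms are integers. This proves (\ref{eq:step}). Summing over $a\leq i<0$ gives (a).

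Next suppose that $1\leq f\leq c$, and set $D=d_0+\dots+d_{f-1}$. We have $p^f\mu_f=\mu_0+\sigma+\sum_{0\leq i<f}p^i\gamma_i$ and $b(\gamma_i)\leq 2d_i\leq pd_i$. Therefore
$$p^f\,b(\mu_f)<b(\mu_0)+p^f+p^fD\leq p^f\big(b(\mu_0)+1+D\big).$$
Since $\mu_f\neq0$, it follows that $D\geq b'(\mu_f)-b'(\mu_0)$. This inequality holds trivially when $f=0$ and $D=0$. Adding to it the $c-a-f$ inequalities (\ref{eq:step}) gives (b).
\end{proof}

\subsection{}
The first application confines the levels of a balanced monomial of $\cP$.

\begin{proposition}\label{P:levels}
Let $x\in\cP$ be a balanced monomial, and let $[a,c]$ be the smallest interval containing $0$ and all levels of $x$.
\begin{itemize}
\item[(a)] $\deg x\geq-a\kappa$. The inequality is strict if $p$ is odd and $a<0$.
\item[(b)] If $\deg x\leq(r-f)\kappa$, then $c-a<r$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\mu_a=0$ and define $\mu_{a+1},\dots,\mu_{c+1}$ by (\ref{eq:carry}). Then $p^{c+1}\mu_{c+1}=\sigma+\wt(x)=0$, so all the $\mu_i$ lie in $X(T)$. Moreover,
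$$p^i\mu_i=\sum_{j<i}p^j\gamma_j\quad(a<i\leq0),\qquad\qquad p^i\mu_i=-\sum_{j\geq i}p^j\gamma_j\quad(0<i\leq c).$$
Each of these sums is a non-empty positive combination of positive roots, since it involves $\gamma_a\neq0$ in the first case and $\gamma_c\neq0$ in the second. So $\mu_i\neq0$ for $a<i\leq c$, and (a) follows from Lemma \ref{L:carry}(a).

For (b), suppose that $c-a\geq r$. By (a) we have $-a\leq r-f$, so $c\geq f$. Also $c>0$, for otherwise $f=0$, $\sigma=0$, $x=1$ and $c-a=0$. Thus $d_c\geq1$, and Lemma \ref{L:carry}(b) gives $\deg x\geq(r-f)\kappa+d_c>(r-f)\kappa$. This is a contradiction.
\end{proof}

\subsection{}
The second application cuts open a balanced monomial of $\cPb$.

\begin{proposition}\label{P:lift}
Every balanced monomial of $\cPb$ of degree less than $(r-f)\kappa$ has a balanced lift to some window.
\end{proposition}

\begin{proof}
The hypothesis forces $r>f$. Let $x$ be the lift to $\{0,\dots,r-1\}$. Put $\mu_0=(\sigma+\wt(x))/(q-1)\in X(T)$, and define $\mu_1,\dots,\mu_r$ by (\ref{eq:carry}). Then $q\mu_r=\mu_0+\sigma+\wt(x)=q\mu_0$. So $\mu_r=\mu_0$, and all the $\mu_i$ lie in $X(T)$.

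If $\mu_1,\dots,\mu_r$ were all non-zero, Lemma \ref{L:carry}(b) would give $\deg x\geq(r-f)\kappa$. Hence $\mu_j=0$ for some $j$ with $0<j\leq r$. Applying (\ref{eq:carry}) below and above $j$, we find
$$\mu_0+\sigma+\sum_{0\leq i<j}p^i\gamma_i=0,\qquad\qquad \mu_0=\mu_r=\sum_{j\leq i<r}p^{i-r}\gamma_i .$$
Substituting the second equation into the first shows that the lift to $\{j-r,\dots,j-1\}$ is balanced.
\end{proof}

\section{Generic Cohomology}

\subsection{Generic cohomology for $B$}
We can now compare $B$ with $B(\Fq)$.

\begin{theorem}\label{T:B}
Let $m,s,f\geq0$ be integers, and let $M$ be a rational $B$-module with $b(M)<p^f$. If $s\kappa\geq m$ and $(r-f)\kappa>m$, then
$$\res:\opH^\bullet(B,M^{(s)})\longrightarrow\opH^\bullet(B(\Fq),M^{(s)})$$
is an $m$-isomorphism.
\end{theorem}

\begin{proof}
Both sides commute with direct limits, so we may assume that $M$ is finite dimensional. By the five lemma, the conclusion passes from a submodule and the corresponding quotient to $M$. So we may assume that $M=\sigma$ is one-dimensional. By Proposition \ref{P:vector}, it remains to show that (\ref{eq:pi}) is an $m$-isomorphism.

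\emph{Surjectivity in degrees at most $m$.} By Proposition \ref{P:lift}, a balanced monomial of $\cPb$ of degree at most $m$ has a balanced lift $x\in\cP$. We must check that $x\in\cP_s$. If $s=0$, then $m=0$ and $x=1$. If $s>0$, then $\deg x\leq s\kappa$. So by Proposition \ref{P:levels}(a), all levels of $x$ are at least $-s$, and they exceed $-s$ when $p$ is odd. In either case $x\in\cP_s$.

\emph{Injectivity in degrees at most $m+1$.} Let $x\in\cP$ be balanced, with $\deg x\leq m+1\leq(r-f)\kappa$. By Proposition \ref{P:levels}(b), its levels lie in one window. So $\pi(x)$ is a monomial and $x$ is one of its lifts. When a window moves one step to the right, either the lift is unchanged or some of its levels rise by $r$. In the latter case its weight increases by a non-empty positive combination of positive roots. Distinct lifts therefore have distinct weights, and $x$ is the only balanced lift of $\pi(x)$. Thus (\ref{eq:pi}) sends distinct basis elements of degree at most $m+1$ to distinct basis elements, up to sign.
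\end{proof}

\subsection{Generic cohomology for $G$}
The theorem of Bendel, Nakano and Pillen follows at once.

\begin{theorem}[{\cite[Thm.~8.1.1]{BNP2}}]\label{T:G}
Let $M$ be a rational $G$-module and $m\geq0$. Put $f=\lceil\log_p(b(M)+1)\rceil$. Put $e=m$ if $p=2$, and $e=m/(p-2)$ if $p$ is odd. Then for all $s\geq e$ and all $r\geq\lfloor e\rfloor+f+1$, restriction is an isomorphism
$$\opH^m(G,M^{(s)})\overset{\sim}{\longrightarrow}\opH^m(G(\Fq),M^{(s)}),$$
and the target is isomorphic to $\opH^m(G(\Fq),M)$.
\end{theorem}

\begin{proof}
We have $b(M)<p^f$, and the conditions on $s$ and $r$ say exactly that $s\kappa\geq m$ and $(r-f)\kappa>m$. For any rational $G$-module $V$, restriction $\opH^\bullet(G,V)\to\opH^\bullet(B,V)$ is an isomorphism \cite[Cor.~II.4.7]{Jan}. So by Theorem \ref{T:B}, the composite
$$\opH^m(G,M^{(s)})\longrightarrow\opH^m(G(\Fq),M^{(s)})\longrightarrow\opH^m(B(\Fq),M^{(s)})$$
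is bijective. The second map is injective, because $B(\Fq)$ has index prime to $p$ in $G(\Fq)$. Hence both maps are bijective. The last assertion holds because $F$ is an automorphism of $G(\Fq)$.
\end{proof}

\subsection{Rational stability and vanishing ranges}
For $G$, the next two statements are \cite[Remark 8.1.2 and Thm.~7.1.1]{BNP2}. The present argument gives them for $B$ as well.

\begin{corollary}
Let $H$ be $G$ or $B$.
\begin{itemize}
\item[(a)] If $M$ is a finite dimensional rational $H$-module and $s\geq m/\kappa$, then $\opH^m(H,M^{(s)})\cong\opH^m(H,M^{(s+1)})$.
\item[(b)] $\opH^m(H(\Fq),k)=0$ for $0<m<r\kappa$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:B} or Theorem \ref{T:G}. In (a), both groups are isomorphic to $\opH^m(H(\Fq),M)$ for $r$ large. In (b), take $M=k$, $f=0$ and $s=m$, and use $\opH^m(H,k)=0$ for $m>0$ \cite[II.4.11]{Jan}.
\end{proof}

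\subsection{Comparison with the proof in \cite{BNP2}}
Lemma \ref{L:carry} takes the place of the weight estimates in Sections 2, 4 and 6 of \cite{BNP2}. The filtration of $\operatorname{ind}_{G(\Fq)}^Gk$, the cohomology of $B_r$ and $G_r$, and linkage are not needed. Beyond general homological algebra, the cohomological inputs are the cohomology of $\mathbb{G}_a$ and of $\Fq$, and the two standard facts about restriction to a Borel subgroup used in Theorem \ref{T:G}. The conditions on $s$ and on $r$ enter separately, so $s$ may be arbitrarily large compared with $r$ throughout.

\begin{remark}
For $p$ odd, two supplements to the main theorem \cite[Thms.~8.2.1 and 8.3.1]{BNP2} lower the twist when $m=1$ or $\Phi$ has type $A_1$. The hypothesis on $s$ was used above only to place a balanced monomial $x$ of degree at most $m$ in $\cP_s$, and that step can be sharpened in both cases. Keep the notation of Proposition \ref{P:levels}.

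If $m\leq1$, then $x$ has no factor $z_{\alpha,i}$, and $a=0$ by Proposition \ref{P:levels}(a). So every $s\geq0$ is allowed.

If $\Phi$ has type $A_1$ and $a<0$, then $p\,b(\mu_{a+1})=b(\gamma_a)$ is even. So $b(\mu_{a+1})\geq2$, and (\ref{eq:step}) improves by at least $1$ at $i=a$. Thus $\deg x\geq-a\kappa+2$, and $s\geq(m-1)/(p-2)$ suffices.

For $p\geq5$ the conditions on $r$ in the two supplements imply $(r-f)\kappa>m$, so both are recovered. For $p=3$ they also lower the bound on $r$ by one in certain cases, and we do not treat that refinement.
\end{remark}

\end{document}
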